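# Logarithmic corrections at the percolation transition of inverse Achlioptas processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas processes that favor large clusters are believed to have the transition of ordinary mean-field percolation. We prove this for every rule that ranks a fixed number of sampled nodes by cluster size and links the top two with positive probability. We then show that the agreement generically ends at leading order. The percolation cluster and the mean cluster size acquire logarithmic corrections, whose amplitudes we find exactly. In particular, the inverse Achlioptas rule has the classical exponents, but its order parameter has no one-sided Taylor expansion of second order at the threshold.

---

In an Achlioptas process, each new link is chosen from a few random candidates according to the sizes of the clusters involved. Favoring small clusters gives the explosive percolation transition [1], which is very sharp but continuous [2,3]. Critical behavior is rigorously understood for bounded-size rules, which treat all clusters above a fixed size alike [4–6]. Riordan and Warnke [6] proved that these rules have the Erdős–Rényi exponents, and that the relative size $S$ of the percolation cluster is analytic at the threshold from the right. Much less is known for rules that compare arbitrarily large clusters.

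Da Costa, Dorogovtsev, Goltsev, and Mendes [7] studied such a rule. Their inverse Achlioptas rule takes two samples of $m$ nodes and merges the largest cluster of one sample with the largest cluster of the other. Assuming a power law at the threshold and a scaling form near it, they obtained the classical exponents and a Gaussian scaling function. They expected the same for other inverse rules, and suggested that mixing their rule with the original one would restore explosive behavior. Hoagland and Durrett [8] later derived exponent relations for this rule from a scaling hypothesis, and left the proof of $\tau=5/2$ open. Is the transition really classical, and how far does the resemblance go?

Here we answer both questions without scaling assumptions. We prove the leading behavior predicted in [7] for a wide class of rules, including the mixtures, and we find the next term. For the inverse rule, with $\delta=t-t_c$,

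$$S=B\delta-\frac{2(m-1)}{3\pi}B^2\delta^2\ln\frac1\delta+o\Big(\delta^2\ln\frac1\delta\Big).$$

The mean cluster size contains an additive term proportional to $\ln(1/|\delta|)$, with an amplitude exactly three times larger below the threshold than above it. The logarithms come from comparisons between large clusters, which the approximation in [7] omits.

Section I defines the rules and states the results. Sections II and III treat the threshold and the leading singularity of $S$. Section IV proves the scaling form of the size distribution. Section V derives the logarithmic terms, and Sec. VI applies them to the susceptibility and order parameter.

## I. The model

Start from $N$ isolated nodes. Fix $\ell\ge2$ and a probability distribution $\pi_{ij}$ on the pairs $1\le i<j\le\ell$. At each step, sample $\ell$ independent uniform nodes and rank them by decreasing cluster size, breaking ties at random. Link the nodes of ranks $i$ and $j$ with probability $\pi_{ij}$. Time $t$ is the number of steps divided by $N$. **Our only assumption is $\pi_{12}>0$.**

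Let $P(s,t)$ be the fraction of nodes in clusters of size $s$ for $N\to\infty$, and put

$$T(x)=1-\sum_{s\le x}P(s),\qquad S=P(\infty)=T(\infty),\qquad \langle s\rangle=\sum_{s<\infty}sP(s).$$

For $0<p<1$ let $X_p=\min\{s:T(s)\le p\}$, with $X_p=\infty$ if there is no such $s$. This quantile function is nonincreasing, and has the law $P$ when $p$ is uniform. Ranking the sample amounts to sorting $\ell$ uniform numbers. The two linked nodes, in random order, therefore have quantiles with a symmetric density $k(p,q)$. For $p\le q$,

$$k(p,q)=\frac12\sum_{i<j}\pi_{ij}\,\frac{\ell!\;p^{i-1}(q-p)^{j-i-1}(1-q)^{\ell-j}}{(i-1)!\,(j-i-1)!\,(\ell-j)!}.$$

The function $k$ is Lipschitz. Writing $k=k_0(1-\varepsilon)$ with $k_0=k(0,0)$, we have

$$\varepsilon(p,q)=g_1q+g_2p+O(q^2),\qquad p\le q,\tag{1}$$

where

$$k_0=\binom\ell2\pi_{12},\qquad g_1=(\ell-2)\frac{\pi_{12}-\pi_{13}}{\pi_{12}},\qquad g_2=(\ell-2)\frac{\pi_{13}-\pi_{23}}{\pi_{12}}.$$

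The inverse rule has $\ell=2m$ and $k=m^2(1-p)^{m-1}(1-q)^{m-1}$. The smallest-cluster rule of [2] has $k=m^2(pq)^{m-1}$. Table I lists some examples.

| Rule | $k_0$ | $g_1$ | $g_2$ |
|---|---|---|---|
| Erdős–Rényi | $1$ | $0$ | $0$ |
| Inverse rule [7] | $m^2$ | $m-1$ | $m-1$ |
| Inverse rule with probability $\mu>0$, otherwise smallest-cluster rule ($m\ge2$) | $\mu m^2$ | $m-1$ | $m-1$ |
| Two largest of $\ell$ | $\ell(\ell-1)/2$ | $\ell-2$ | $0$ |

*Table I. The three parameters of a rule that enter Eqs. (4)–(7).*

Let $K(x,y)$ be the integral of $k$ over $\{X_p=x,\,X_q=y\}$. The Smoluchowski equation is

$$\partial_tP(s)=s\sum_{x+y=s}K(x,y)-2s\sum_{y\le\infty}K(s,y),\qquad P(s,0)=\delta_{s,1}.\tag{2}$$

Its right side is a polynomial in $P(1),\dots,P(s)$. By the differential equation method [9], the fractions of nodes in clusters of each fixed size converge in probability to its unique solution.

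Theorem 3 of [3] states that, given this convergence, the relative size of the largest cluster converges in probability to $S(t)$ for every merging rule. A rule is merging if any two clusters of size at least $\theta N$ are joined in one step with probability bounded below by a positive function of $\theta$. For our rules $\pi_{12}\theta^\ell/\ell$ is such a bound. It therefore suffices to analyze Eq. (2).

Below, $c$ and $C$ are positive constants that may depend on the rule. Clearly $K(x,y)\le CP(x)P(y)$, so $P(1)\ge c$ on bounded time intervals. Also $k\ge k_0(1-\max(p,q))^{\ell-2}$, and the average of $(1-p)^{\ell-2}$ over any set $\{X_p=s\}$ of positive measure is at least $c$. For any $F$ that is constant for large arguments, Eq. (2) gives

$$\frac{d}{dt}\sum_{s\le\infty}F(s)P(s)=2\sum_{x<\infty,\;y\le\infty}xK(x,y)\,[F(x+y)-F(x)].\tag{3}$$

In particular, $T$ is nondecreasing in $t$.

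**Results.** For every such rule there are $t_c,a\in(0,\infty)$ with the following properties. Put

$$\delta=t-t_c,\qquad B=8\pi k_0a^2,\qquad G=g_1+\frac{g_2-g_1}{\sqrt3},\qquad \kappa=2g_1-\frac23G.$$

As $s\to\infty$, uniformly for bounded $\delta^2s$,

$$P(s,t)=(1+o(1))\,a\,s^{-3/2}\exp(-4\pi a^2k_0^2\,\delta^2s).\tag{4}$$

We have $S=0$ for $\delta\le0$, and as $\delta\downarrow0$,

$$S=B\delta-\Big(\frac{2G}{3\pi}+o(1)\Big)B^2\delta^2\ln\frac1\delta.\tag{5}$$

As $\delta\to0$ from either side,

$$\langle s\rangle=\frac1{2k_0|\delta|}+4a^2\Big(g_1-\frac23G\,\mathbf 1_{\delta>0}+o(1)\Big)\ln\frac1{|\delta|}.\tag{6}$$

Finally, as $\lambda\downarrow0$,

$$1-\sum_sP(s,t_c)e^{-\lambda s}=2a\sqrt{\pi\lambda}+(\kappa+o(1))\,a^2\lambda\ln\frac1\lambda.\tag{7}$$

## II. Percolation threshold

For $\lambda>0$ define

$$f_p=1-e^{-\lambda X_p},\qquad u(\lambda,t)=\int_0^1f_p\,dp=1-\sum_{s<\infty}P(s)e^{-\lambda s}.$$

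The function $u$ is increasing and concave in $\lambda$, and $u(0^+)=S$. Equation (2) gives $u_t=2\iint k\,f_q\,\partial_\lambda f_p$. Hence $0\le u_t\le Cuu_\lambda\le Cu^2/\lambda$, that is,

$$-C\le\partial_t(\lambda/u)\le0.\tag{8}$$

Let $M_n=\int X_p^n\,dp$. Sending $\lambda\to0$ in (8) shows that $1/M_1$ is Lipschitz and nonincreasing. Define $t_c>0$ as its first zero.

For $t<t_c$ we have $S=0$. Taking $F=\min(s,j)^n$ in (3) gives $\frac d{dt}\sum FP\le C_nM_1\sum FP$ uniformly in $j$. So all moments are locally bounded, and (3) extends to $F=s^n$. The product of the two largest sampled sizes is at least the product of the first two sampled, so $dM_1/dt\ge2\pi_{12}M_1^2$. Therefore $t_c<\infty$ and $M_1\le C/(t_c-t)$.

We next show that $S(t_c)=0$, adapting the continuity argument of [3]. Suppose $S(t_c)>0$. By (8), $u(d,t_c-d)\ge c$ for all small $d$. Since $M_1\le C/d$ at time $t_c-d$, the sizes in $[\theta/d,\,1/(\theta d)]$ then carry mass at least $c/2$, for a small fixed $\theta$. Because $\partial_tP(s)\ge-CsP(s)$, they still carry mass at least $ce^{-C/\theta}/2$ at $t_c$. Infinitely many of these intervals are disjoint, a contradiction. Thus $S(t_c)=0$ and $\sum_ssP(s,t_c)=\infty$.

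From now on we use the time $h=2k_0\delta$, and write $\eta=-h$ below the threshold. Then

$$u_h=uu_\lambda-Z_\lambda,\qquad Z=\frac12\iint\varepsilon(p,q)f_pf_q\,dp\,dq.$$

As in [7], we make the hodograph transformation. Let $\lambda=\Lambda(u,h)$ be the inverse function, defined for $S(h)<u<1$. With primes denoting derivatives in $u$, we get the exact equation

$$\Lambda_h=-u+Z'.\tag{9}$$

The function $\Lambda$ is nonincreasing in $h$.

For fixed $\theta$, the quantile $X_\theta$ is bounded for $h$ near $0$, because $S(t_c)=0$ and $T(s)$ is continuous in time. Use $|\varepsilon|\le C(p+q)$ and split the integrals at $p=\theta$. This gives $|Z_\lambda|\le C\theta uu_\lambda+C_\theta u$. By Fatou's lemma, $u_\lambda\to\infty$ as $(\lambda,h)\to(0,0)$. Hence

$$Z'=o(u)\qquad\text{as }(\lambda,h)\to(0,0).\tag{10}$$

For $h<0$, the same splitting shows that $W_n=\int pX_p^n\,dp=o(M_n)$ as $\eta\to0$. The moment equations are

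$$\frac{dM_n}{dh}=\sum_{j=1}^n\binom nj\big(M_jM_{n+1-j}-I_{j,n+1-j}\big),\qquad I_{ij}=\iint\varepsilon X_p^iX_q^j,$$

with $|I_{ij}|\le C(W_iM_j+M_iW_j)=o(M_iM_j)$. The cases $n=1,2$ give $M_1\sim1/\eta$ and $M_2=\eta^{-3+o(1)}$.

Put $\sigma=M_2/M_1$ and $y_n=M_n/(M_1\sigma^{n-1})$. For $n\ge3$,

$$\frac1{M_1}\frac{dy_n}{dh}=-(n-2+o(1))\,y_n+(1+o(1))\sum_{j=2}^{n-1}\binom njy_jy_{n+1-j}.$$

By induction, every $y_n$ is bounded. The bound on $y_3$ gives $\sigma u/M_1=\sigma\lambda-(\sigma\lambda)^2/2+O((\sigma\lambda)^3)$. Inverting, for a small fixed $\theta_0$,

$$\frac\Lambda u=\frac1{M_1}\Big[1+\frac{\bar u}2+O(\bar u^2)\Big],\qquad \bar u=\frac{\sigma u}{M_1}\le\theta_0.\tag{11}$$

Take $\bar u=\theta_0$, so that $u=\eta^{1+o(1)}$, and integrate (9) from $-\eta$ to $0$. By (10), $\Lambda(u,0)/u\ge c\eta$. Therefore $u(\lambda,0)\le\lambda^{1/2-o(1)}$.

Since $T(s)\le Cu(1/s)$, it follows that $X_p\le p^{-2-o(1)}$ as $p\to0$, uniformly in $h\le0$. Splitting $W_n$ at $p=\eta$ now gives $W_n/M_n\le\eta^{1-o(1)}$ for $n=1,2$. For the moment ratio used by Janson and Spencer [5], we obtain

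$$\Big|\frac d{dh}\ln\frac{M_2}{M_1^3}\Big|=3\Big|\frac{I_{11}}{M_1}-\frac{I_{12}}{M_2}\Big|\le\eta^{-o(1)}.$$

This is integrable. So there is $b\in(0,\infty)$ such that

$$\frac{M_2}{2M_1^3}\to\frac1{b^2},\qquad M_n=O(\eta^{1-2n}).\tag{12}$$

We set $a=b/(2\sqrt\pi)$.

## III. Percolation cluster size

Let $r=u+|h|$, with $u>S(h)$. For a large constant $H$, Eqs. (11) and (12) give

$$\Lambda(u,-Hr)/u=Hr+u/b^2+O(r/H)+o(r).$$

Integrate (9) up to time $h$, using (10). Letting first $r\to0$ and then $H\to\infty$, we find

$$\Lambda(u,h)/u=u/b^2-h+o(r).\tag{13}$$

For $h>0$, let $u\downarrow S$. The value $S=0$ would make $\Lambda$ negative, so $S>0$ and

$$S\sim b^2h=B\delta.\tag{14}$$

Equation (13) also shows that $r\asymp\sqrt\lambda+|h|$.

We will need the moments of the finite clusters above the threshold. Fix a small $\theta$, and put $h_0=(1-\theta)h$ and $S_0=S(h_0)$. The lower bound on $k$ gives $K(x,\infty)/k_0\ge2c_1P(x)S$ for some $c_1>0$. For $h_0\le h'\le h$, define

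$$z=c_1S_0(h'-h_0),\qquad \Phi=\sum_{s\le n}P(s)e^{zs},\qquad \Psi=\sum_{s\le n}P(s)(e^{zs}-1).$$

By (3),

$$\frac{d\Phi}{dh'}\le(C\Psi-c_1S_0)\sum_{x\le n}xP(x)e^{zx}.$$

So $\Phi$ does not increase as long as $\Psi\le c_1S_0/C$, and during that time $\Psi\le T(n,h)-T(n,h_0)$. As $n\to\infty$, this difference tends to $S(h)-S_0$. By (14), that is less than $c_1S_0/(2C)$ when $\theta$ is small.

The condition on $\Psi$ therefore persists up to time $h$, and $\sum_{s<\infty}P(s)(e^{ch^2s}-1)\le Ch$. Together with (12), this gives, on both sides of the threshold,

$$\sum_{s<\infty}s^nP(s)\le C_n|h|^{1-2n},\qquad n\ge1.\tag{15}$$

## IV. Scaling properties

Let $\rho\to0$ with $h/\rho\to\xi$. Solving (13) for $u$ gives, for each $x>0$,

$$\rho^{-1}u(\rho^2x,h)\to b^2\xi/2+b\sqrt{x+b^2\xi^2/4}.$$

Now $u=\lambda\int_0^\infty e^{-\lambda y}T(y)\,dy$ with $T$ monotone. The continuity theorem for Laplace transforms [10] yields, with $\xi_+=\max(\xi,0)$,

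$$\rho^{-1}T(y/\rho^2,h)\to b^2\xi_++a\int_y^\infty x^{-3/2}e^{-b^2\xi^2x/4}\,dx.\tag{16}$$

Fix a small $h_*$. For $|h|\le h_*$ and $n\ge1$ we have

$$T(n)\le Cu(1/n)\le C(n^{-1/2}+h_+),\qquad \sum_{y\le n}y^2P(y)\ge c\min(n,h^{-2})^{3/2}.\tag{17}$$

The first bound follows from (13) and monotonicity in $h$. The second follows from (16) applied to $T(n/2)-T(n)$ for $n\le h^{-2}$, and from $P(1)\ge c$.

To pass from the tail (16) to the pointwise law (4), we must exclude oscillations of $P(s)$. We use characteristics in the complex plane, as Menon and Pego did for the solvable kernels [11].

Let $J(y)$ be the integral of $k(0,q)/k_0$ over $\{X_q=y\}$, for $y\le\infty$. Then $cP(y)\le J(y)\le CP(y)$, and

$$K(x,y)/k_0=P(x)J(y)+E(x,y),\qquad |E(x,y)|\le C\,T(x-1)P(x)P(y).$$

The main term defines the linear operator

$$\mathcal LF(s)=\sum_{x+y=s}xF(x)J(y)-sF(s)\sum_{y\le\infty}J(y).$$

It is the forward generator of a killed Markov chain. Since $\mathcal L1\le0$, its propagator also contracts the supremum norm.

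Fix $H$, and let $R$ be large and $-h_*/2\le h\le H(2R)^{-1/2}$. Put $\Xi=1+|h|\sqrt R$ and $\Delta=\theta R^{-1/2}$, with $\theta$ small. Constants may now depend on $H$, but they depend on $\theta$ only where indicated.

Let $U(x,s)$ be the propagator from time $h-\Delta$ to time $h$. Define $\lambda(h')$ by

$$\frac{d\lambda}{dh'}=-\hat J(\lambda),\qquad \hat J(\lambda)=\sum_{y\le\infty}J(y)(1-e^{-\lambda y}),\qquad \lambda(h)=\frac1R+i\varphi,\quad|\varphi|\le\pi.$$

The sum $\sum_sF(s)e^{-s\lambda(h')}$ is conserved under $\partial_{h'}F=\mathcal LF$. Hence

$$\sum_sU(x,s)e^{-s\lambda(h)}=e^{-x\lambda(h-\Delta)}.$$

By (17), $|\hat J|\le C(|\lambda|^{1/2}+h_+)$, so $|\lambda(h')-\lambda(h)|\le|\lambda(h)|/2$ throughout the interval. For $\operatorname{Re}z\ge0$ and $|z|\le5$ we have $\operatorname{Re}(1-e^{-z})\ge c|z|^2$. Using (17) with $n=5/|\lambda|$ gives $\operatorname{Re}\hat J\ge c|\lambda|^{1/2}\Xi^{-3}$. Thus, for $x\ge R/2$,

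$$|e^{-x\lambda(h-\Delta)}|\le\exp\big(-c\theta\,\Xi^{-3}\sqrt{R|\varphi|}\big).$$

Fourier inversion gives, for $x\ge R/2$ and $s,s'\le2R$,

$$U(x,s)\le C_\theta\frac{\Xi^6}R,\qquad |U(x,s)-U(x,s')|\le C_\theta\,\Xi^{12}\frac{|s-s'|}{R^2}.\tag{18}$$

Let $\zeta(s)$ equal $0$ for $s\le R/2$ and $1$ for $s\ge R$, and be linear in between. Then $(\partial_h-\mathcal L)(\zeta P)$ equals

$$\sum_{x+y=s}xP(x)J(y)[\zeta(s)-\zeta(x)]+\zeta(s)\Big[\sum_{x+y=s}xE(x,y)-s\sum_yE(s,y)\Big].$$

This vanishes for $s\le R/2$. Let $P^*$ be the maximum of $P$ over sizes in $[R/4,2R]$ and times in $[h-\Delta,h]$. For $R/2<s\le2R$, Eq. (17) bounds the terms as follows:

- those with $y\le s/2$ total at most $CRP^*\sum_{y\le R}P(y)(y/R+R^{-1/2})\le C\sqrt R\,P^*$;
- those with $y>s/2$ total at most $CP^*\sum_{x\le R}xP(x)\le C\sqrt R\,P^*$;
- the last sum contributes at most $CsT(s-1)P^*\le C\sqrt R\,P^*$.

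Duhamel's formula therefore gives, for $R\le s\le2R$,

$$P(s,h)=\sum_xU(x,s)\zeta(x)P(x,h-\Delta)+O(\theta P^*).\tag{19}$$

Let $V_n$ be the supremum of $s^{3/2}P(s,h)(1+|h|\sqrt s)^{-6}$ over $s\le n$ and $-h_*\le h\le Hs^{-1/2}$. This expression is trivially bounded when $s$ is bounded or $h\le-h_*/2$. In the remaining range, apply (18) and (19) with $R=s/2$, and use $T(R/2)\le CR^{-1/2}$. We obtain $V_n\le C_\theta+C\theta V_n$. Choosing $\theta$ small shows that $V_n$ is bounded in $n$.

For bounded $h^2R$ and $s,s'\in[R,2R]$, Eqs. (18) and (19) now give

$$R^{3/2}|P(s,h)-P(s',h)|\le C_\theta|s-s'|/R+C\theta.$$

Since $\theta$ is arbitrarily small, $P(s)$ is asymptotic to its average over a short interval of sizes proportional to $s$. Equation (16) determines that average. Because $b^2h^2/4=4\pi a^2k_0^2\delta^2$, this proves (4).

## V. Logarithmic corrections

We now evaluate the term $Z'$ in (9). Put $L=\ln(1/r)$. Write $F=O_*(r^j)$ if $\partial_\lambda^nF=O(r^{j-2n})$ for every $n\ge0$.

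We have $u=O_*(r)$. For $\lambda\le h^2$ this follows from (15). For $\lambda\ge h^2$ it follows from $z^ne^{-z}\le C_n(1-e^{-z})$. Equation (17) gives $u_\lambda\ge c/r$. By the chain rule, $F=O_*(r^j)$ implies $\partial_u^nF=O(r^{j-n})$. In particular,

$$\Lambda^{(n)}=O(r^{2-n}).\tag{20}$$

Let $\gamma(p)=\varepsilon(p,0)=g_1p+O(p^2)$. Since $\varepsilon$ is a polynomial on each side of the diagonal, (1) gives

$$\varepsilon=\gamma(p)+\gamma(q)+\tilde\varepsilon,\qquad \tilde\varepsilon=(g_2-g_1)\min(p,q)+O(pq).$$

Accordingly,

$$Z=uw+Y,\qquad w=\int\gamma f_p\,dp,\qquad Y=\frac12\iint\tilde\varepsilon f_pf_q\,dp\,dq.$$

Split the integrals at $p_0=C_0r$, where $C_0$ is a large constant. By (17), $X_p\le Cp^{-2}$ for $p\ge p_0$. By (16), $p^2X_p\to4a^2=b^2/\pi$ as $p\to0$ with $h/p\to0$. Hence

$$A:=\int_{p_0}^1\gamma(p)X_p\,dp=\Big(\frac{g_1b^2}\pi+o(1)\Big)L.$$

We hold $p_0$ and $A$ fixed when differentiating at a given point.

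The range $p<p_0$ contributes $O_*(r^2)$ to $w$, because $|\gamma|\le Cr$ there. For $p>p_0$ we use

$$|f_p-\lambda X_p|\le\lambda^2X_p^2,\qquad |\partial_\lambda f_p-X_p|\le\lambda X_p^2,\qquad |\partial_\lambda^nf_p|\le X_p^n,$$

together with $\int_{p_0}^1pX_p^n\,dp=O(r^{2-2n})$ for $n\ge2$. This yields $w=A\lambda+O_*(r^2)$.

The same splitting gives $\int\sqrt p\,|\partial_\lambda^nf_p|\,dp=O(r^{3/2-2n})$ for $n\ge0$. Since $|\tilde\varepsilon|\le C\sqrt{pq}$, we get $Y=O_*(r^3)$. Altogether,

$$Z^{(n)}=A\,(u\Lambda)^{(n)}+O(r^{3-n}).\tag{21}$$

For $h<0$ these estimates hold down to $u=0$.

For $n\ge2$, Eqs. (9) and (21) give

$$\partial_h\Lambda^{(n)}=A\big[(n+1)\Lambda^{(n)}+u\Lambda^{(n+1)}\big]+O(r^{2-n}).\tag{22}$$

We integrate at fixed $u$, starting from time $-h_*$. Along this path $u+|h'|\ge cr$, because $u>S\asymp h$ when $h>0$. Inserting (20) gives $\Lambda'''=O(L^2)$, $\Lambda^{(4)}=O(L/r)$, and $\Lambda^{(5)}=O(L/r^2)$. Inserting these again into (22) with $n=4$ gives

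$$\Lambda^{(4)}=O(1/r).\tag{23}$$

Similarly, $\partial_h\Lambda''=O(L)$ and $\partial_h\Lambda'=-1+O(rL)$. Start at time $-r$, and use (11), (12), and $\Lambda'''=O(L^2)$ there. We obtain $\Lambda''=2/b^2+o(1)$ and $\Lambda'=2u/b^2-h+o(r)$. With (13), Eq. (21) becomes

$$\begin{aligned}Z'&=\frac{g_1L}\pi(3u^2-2b^2hu)+o(r^2L),\\ Z''&=\frac{g_1L}\pi(6u-2b^2h)+o(rL),\\ Z'''&=\frac{6g_1L}\pi+o(L).\end{aligned}\tag{24}$$

Below the threshold, let $\Lambda_n$ and $Z_n$ be the Taylor coefficients of $\Lambda$ and $Z$ at $u=0$. Integrate (9) using (24) and the limits $\Lambda_1\to0$ and $\Lambda_2\to b^{-2}$. With $L=\ln(1/\eta)$,

$$\Lambda_1=\eta-\frac{g_1b^2+o(1)}\pi\,\eta^2L,\qquad \Lambda_2=\frac1{b^2}-\frac{3g_1+o(1)}\pi\,\eta L.\tag{25}$$

The third coefficient obeys $d\Lambda_3/dh=4Z_4$. Here $Z_4$ is of order $1/\eta$, which produces a second logarithm. Its amplitude depends on the whole scaling function.

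To compute it, put $\rho=b^2\eta/2$. Measure $p$ and $u$ in units of $\rho$, $\lambda$ in units of $\rho^2/b^2$, and sizes in units of $b^2/\rho^2$. Then $Z$ scales as $\rho^3$, and the coefficients $(\Lambda_1,\Lambda_2,\Lambda_3)$ tend to $(2,1,0)$. By (16), the rescaled quantile function converges to that of the measure

$$\nu(dx)=\frac{x^{-3/2}e^{-x}}{2\sqrt\pi}\,dx.$$

It is bounded by $C\min(p^{-2},p^{-1/4})$, by (17) and the bound on $M_4$.

The coefficient $Z_4$ is a polynomial in $\Lambda_1,\Lambda_2,\Lambda_3$ and the integrals $\int\gamma X_p^n$ and $\iint\tilde\varepsilon X_p^iX_q^j$, with $n,i,j\le3$. After rescaling, dominated convergence applies to all these integrals except $\int\gamma X_p=O(L)$. That one is multiplied by the rescaled $\Lambda_3=O(\eta L^2)$, so it drops out.

In the limit, $\gamma$ becomes $g_1p$ and $\tilde\varepsilon$ becomes $(g_2-g_1)\min(p,q)$. The quantile of a size $x$ is $\nu((x,\infty))$. So $\lim\rho Z_4$ is the integral against $\nu(dz)$ of the coefficient of $u^4$ in

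$$g_1uF+\tfrac12(g_2-g_1)F^2,\qquad F=\int_0^z\big(1-e^{-(2u+u^2)x}\big)\,\nu(dx).$$

Integration by parts gives $F=F_1u+F_2u^2+F_3u^3+\cdots$, with

$$F_1=\operatorname{erf}\sqrt z,\qquad F_2=\sqrt{z/\pi}\,e^{-z},\qquad F_3=-\tfrac23zF_2.$$

Using $\int_0^\infty e^{-2z}\operatorname{erf}\sqrt z\,dz=1/(2\sqrt3)$, we find

$$\int F_3\,d\nu=-\frac1{6\pi},\qquad \int F_1F_3\,d\nu=-\frac1{6\sqrt3\,\pi},\qquad \int F_2^2\,d\nu=\frac1{2\sqrt3\,\pi}.$$

Therefore

$$\lim\rho Z_4=-\frac{g_1}{6\pi}+\frac{g_2-g_1}{12\sqrt3\,\pi}=-\frac\kappa{8\pi},\qquad\text{and so}\qquad \Lambda_3=-\frac{\kappa+o(1)}{\pi b^2}\,L.\tag{26}$$

Now take any point $(u,h)$ with small $r$. At $(u,-r)$, Taylor's formula with (23), (25), and (26) determines $\Lambda$ and $\Lambda'$ up to errors $o(r^3L)$ and $o(r^2L)$. Integrate (9) and its $u$ derivative from $-r$ to $h$ using (24). Along this segment the logarithm equals $L+O(1)$. The result is

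$$\Lambda=\frac{u^2}{b^2}-hu+\frac L\pi\Big(-\frac{\kappa u^3}{b^2}+3g_1hu^2-g_1b^2h^2u\Big)+o(r^3L),\tag{27}$$

$$\Lambda'=\frac{2u}{b^2}-h+\frac L\pi\Big(-\frac{3\kappa u^2}{b^2}+6g_1hu-g_1b^2h^2\Big)+o(r^2L).\tag{28}$$

Both expansions hold uniformly for $u>S(h)$, on either side of the threshold.

## VI. Susceptibility and order parameter

For $h>0$, let $u\downarrow S$ in (27). The left side tends to zero. Dividing by $S\sim b^2h$ gives

$$S=b^2h-\frac{2g_1-\kappa+o(1)}\pi\,b^4h^2L.$$

Since $2g_1-\kappa=2G/3$ and $b^2h=B\delta$, this is (5).

The mean size of finite clusters is $\langle s\rangle=1/\Lambda'(S^+,h)$. Equation (28) gives

$$\frac1{\langle s\rangle}=\begin{cases}|h|-(g_1+o(1))\,b^2h^2L/\pi,&h<0,\\[2pt] h-(\kappa-g_1+o(1))\,b^2h^2L/\pi,&h>0.\end{cases}$$

Since $b^2/\pi=4a^2$ and $\kappa-g_1=g_1-2G/3$, this is (6).

At $h=0$, Eq. (27) reads $\lambda=(u^2/b^2)\,[1-(\kappa+o(1))\,uL/\pi]$, with $L\sim\frac12\ln(1/\lambda)$. Inverting it gives (7).

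For the inverse rule, $G=m-1$ and $\kappa=4(m-1)/3$. The logarithmic amplitudes of $\langle s\rangle$ are $4(m-1)a^2$ below the threshold and $\frac43(m-1)a^2$ above it. Their ratio is $3$ for every $m\ge2$. The order parameter of [7], $1-(1-S)^m=mS+O(\delta^2)$, has the same logarithmic term as $mS$. For $m=2$, the value $B\approx3.096$ reported in [7] gives the coefficient $-2.03$ for $\delta^2\ln(1/\delta)$ in $S$.

Equation (7) also constrains the critical distribution. If $\kappa\ne0$, the difference $P(s,t_c)-as^{-3/2}$ cannot be $o(s^{-2})$, since it would then contribute only $o(\lambda\ln(1/\lambda))$ to (7). For the Erdős–Rényi process this difference is $O(s^{-5/2})$.

## VII. Conclusions

Every ranking rule that links its top two nodes with positive probability has $\beta=\gamma=1$, $\tau=5/2$, and the Gaussian scaling function (4). This proves the predictions of [7] for the inverse rule and settles the question about it raised in [8]. It also shows that the mixture proposed in [7] does not have explosive exponents: any positive fraction of inverse steps makes the transition classical sufficiently close to the threshold.

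Beyond leading order, these rules generically differ from ordinary percolation and from bounded-size rules. The logarithms in (5)–(7) all vanish exactly when $g_1=g_2=0$, that is, when $\ell=2$ or $\pi_{12}=\pi_{13}=\pi_{23}$. Whenever $G\ne0$, the analyticity of $S$ proved for bounded-size rules [6] fails. The logarithmic amplitudes involve no unknown constant other than the leading amplitude $a$.

Our results concern the limit $N\to\infty$ taken first. We have not found $t_c$ or $a$ in closed form. Equation (7) suggests the pointwise correction $\kappa a^2s^{-2}$ to $P(s,t_c)$, but we have proved only its generating function form. The product rule and rules with $\pi_{12}=0$ are outside the present analysis.

## References

[1] D. Achlioptas, R. M. D'Souza, and J. Spencer, Science **323**, 1453 (2009).

[2] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **105**, 255701 (2010).

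[3] O. Riordan and L. Warnke, Ann. Appl. Probab. **22**, 1450 (2012).

[4] J. Spencer and N. Wormald, Combinatorica **27**, 587 (2007).

[5] S. Janson and J. Spencer, Ark. Mat. **50**, 305 (2012).

[6] O. Riordan and L. Warnke, *The phase transition in bounded-size Achlioptas processes*, arXiv:1704.08714.

[7] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, *Inverting the Achlioptas rule for explosive percolation*, arXiv:1503.00727.

[8] B. Hoagland and R. Durrett, *Critical behavior of two-choice rules: a class of Achlioptas processes*, arXiv:2305.05837.

[9] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995).

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

[11] G. Menon and R. L. Pego, *Dynamical scaling in Smoluchowski's coagulation equations: uniform convergence*, arXiv:nlin/0306048.
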